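\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof of the Huang--Havlicek theorem\\ on diameter preserving surjections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang and Havlicek proved that a surjection between graphs subject to five
conditions is an isomorphism if it preserves maximal distance in both
directions. We give a shorter proof, in which one geodesic is extended and its
endpoint is moved by at most one edge. The argument also works without a
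diameter, and so it covers spaces of operators and Grassmann spaces of infinite
dimension.
\end{abstract}

\section{Introduction}

In the geometry of matrices, which goes back to L.~K.~Hua, a space of matrices
is studied through its adjacency graph. The isomorphisms of these graphs are
described by the fundamental theorems collected in \cite{Wan}. Those theorems
apply to a mapping that preserves maximal distance as soon as one can recover
adjacency from the relation of being \emph{opposite}, that is, at maximal
distance.

Blunck and Havlicek \cite{BH} did this for complementary subspaces, using the
following criterion: distinct points $a,b$ are adjacent exactly when there is a
third point $p$ such that every point opposite to $p$ is opposite to $a$ or to
$b$. The criterion recurs for matrices and operators in \cite{HS} and for
half-spin Grassmann spaces in \cite{KP}. Huang and Havlicek \cite{HH} derived it
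from five conditions (A1)--(A5) on an abstract graph, and deduced their main
theorem, stated below as Theorem~\ref{thm:main}. Related axiomatic treatments
are \cite{LPH} and \cite{WLH}; we have not had access to their proofs.

The shortest proof of the theorem known to us is that of \cite{HH}. It first
locates the point $p$: one geodesic extension and (A4) give $d(a,p)=1$, and the
symmetric argument gives $d(b,p)=1$. Then (A3) and a further extension exclude
$d(a,b)=2$. Injectivity is treated separately, in three cases.

The proof below dispenses with locating $p$. For non-adjacent $a,b$ it directly
constructs a point which violates the criterion. The conditions, the criterion,
and the ideas of extending a geodesic and of moving its endpoint by (A4) are all
taken from \cite{HH}. What is new is an initial choice of an auxiliary point
which lets a single extension do the work of all three. Injectivity needs no
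cases.

The whole proof is in Section~\ref{se:main}, and it quotes no other result.
Section~\ref{se:appl} is supplementary. There we apply the same argument to the
two infinite-dimensional geometries which \cite{HH} had to leave aside, and we
show that no proof of the theorem can bypass any of (A2)--(A5).

\section{The main result}\label{se:main}

Graphs are non-empty, undirected, loopless, and possibly infinite. Let $\Gamma$
be a graph with set of \emph{points} (vertices) $\cP$ and distance function $d$.
Put $n:=\diam\Gamma$. Two points are \emph{opposite} if their distance is $n$,
and $O(x)$ is the set of points opposite to $x$. In this notation the conditions
of \cite{HH} read as follows.
\begin{enumerate}
\item[(A1)] $\Gamma$ is connected and $n<\infty$.
\item[(A2)] Given $x,y$, some $z\in O(x)$ satisfies $d(y,z)=n-d(x,y)$.
\item[(A3)] If $d(x,y)=2$ and $z$ is a common neighbour of $x$ and $y$, then
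they have a common neighbour $w$ with $d(z,w)=2$.
\item[(A4)] If $z$ is opposite to two distinct points $x$ and $y$, then $z$ has
a neighbour $w\in O(y)$ with $d(x,w)=n-1$.
\item[(A5)] If $a,b$ are adjacent, then $O(p)\subseteq O(a)\cup O(b)$ for some
$p\notin\{a,b\}$.
\end{enumerate}

We begin with a direct proof of the contrapositive of \cite[Lemma~2.1]{HH}.

\begin{lemma}\label{lem:main}
Assume \emph{(A1)--(A4)}. If $a,b,p$ are distinct and $a,b$ are not adjacent,
then some point is opposite to $p$, but to neither $a$ nor $b$.
\end{lemma}

\begin{proof}
Choose $w$ with $d(p,w)\ge2$ which is either one of $a,b$ or adjacent to both.
(If neither $a$ nor $b$ will do, then $p$ is their common neighbour, and (A3)
provides $w$.) By (A2), some $x\in O(p)$ has $d(w,x)\le n-2$.

We are done unless $x$ is opposite to $a$ or $b$, say to $b$. Then
$d(w,b)\ge2$, which leaves only $w=a$. By (A4), $x$ has a neighbour $y$ opposite
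to $p$ but not to $b$. Nor is $y$ opposite to $a$, since
$d(a,y)\le d(a,x)+1\le n-1$.
\end{proof}

\begin{theorem}[{\cite[Theorem~2.2]{HH}}]\label{thm:main}
Suppose that $\Gamma$ and $\Gamma'$ satisfy \emph{(A1)--(A5)}, and that
$\varphi:\cP\to\cP'$ is a surjection with
\[
 d(x,y)=\diam\Gamma\iff d(x^\varphi,y^\varphi)=\diam\Gamma'
 \qquad(x,y\in\cP).
\]
Then $\varphi$ is a graph isomorphism. In particular, the two diameters agree.
\end{theorem}

\begin{proof}
If $x^\varphi=y^\varphi$, then $O(x)=O(y)$, so the point $z$ in (A2) gives
$n=n-d(x,y)$, that is, $x=y$. Thus $\varphi$ is bijective. By (A5) and
Lemma~\ref{lem:main}, distinct points $a,b$ of either graph are adjacent exactly
when $O(p)\subseteq O(a)\cup O(b)$ for some third point $p$. This property
involves opposition only, so $\varphi$ preserves it in both directions.
\end{proof}

\section{Applications}\label{se:appl}

\subsection{Opposition without a diameter}

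The proof of Lemma~\ref{lem:main} looks only at $w$, $x$, and their neighbours.
So let $\Gamma$ be any graph, connected or not, with an arbitrary symmetric
relation called \emph{opposition}, and define $O(x)$ accordingly. We keep (A3)
and (A5), and replace the other conditions by these:
\begin{enumerate}
\item[(B1)] Every point has an opposite point.
\item[(B2)] If $p,w$ are distinct and non-adjacent, then there is an $x\in O(p)$
such that $x,w$ are not opposite, and do not become so when one of them is
replaced by a neighbour.
\item[(B4)] If $x$ is opposite to two distinct points $p$ and $b$, then some
neighbour of $x$ is opposite to $p$ but not to $b$.
\end{enumerate}

\begin{theorem}\label{thm:general}
Between graphs satisfying \emph{(B1), (B2), (A3), (B4), (A5)}, every surjection
that preserves opposition in both directions is an isomorphism.
\end{theorem}

\begin{proof}
By (B1) and (B4), $O(p)\ne O(b)$ for $p\neq b$, which gives injectivity. For the
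assertion of Lemma~\ref{lem:main}, choose $w$ as before and $x$ by (B2). If
$x\in O(b)$, say, then $b$ is neither $w$ nor a neighbour of $w$, so $w=a$. The
neighbour of $x$ given by (B4) then lies in $O(p)\setminus O(b)$, and outside
$O(a)$ by (B2). Conclude as in Theorem~\ref{thm:main}.
\end{proof}

\subsection{Geometry of bounded operators}

Call two bounded operators on a real or complex Banach space \emph{adjacent} if
their difference has rank one, and \emph{opposite} if it is invertible.
Translations preserve both relations, and (B1) is clear. We write $u\otimes f$
for $v\mapsto f(v)u$, where $f$ is a bounded functional. The operator
$I-u\otimes f$ is invertible exactly when $f(u)\neq1$.

Ad (B2): Let $P=0$ and $\rank W\ge2$. Choose a two-dimensional subspace on which
$W$ is injective. As finite-dimensional subspaces have closed complements, some
invertible $X$ agrees with $W$ on it. Then no perturbation of $X-W$ of rank at
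most one is injective.

Ad (A3): Let $Z=0$, $X=u\otimes f$, and $Y=v\otimes g$. Since $\rank(X-Y)=2$,
both $u,v$ and $f,g$ are linearly independent. Take $W=X+Y$.

Ad (B4): Let $X=0$, and let $P\ne B$ be invertible. Choose $u$ with
$Pu\neq Bu$, and then $f$ with $f(u)=1\neq f(P^{-1}Bu)$. Take $Y=Bu\otimes f$.
Then $P-Y$ is invertible, whereas $(B-Y)u=0$.

Ad (A5): Translate the adjacent pair to $\pm u\otimes f$ and take $P=0$. If $X$
is invertible, then so is one of $X\mp u\otimes f$, because $f(X^{-1}u)$ cannot
be both $1$ and $-1$.

Hence Theorem~\ref{thm:general} contains the step from invertibility to
adjacency which is carried out for Hilbert spaces in \cite{HS}.

\subsection{Grassmann spaces of arbitrary dimension}

Let $V$ be a vector space over a division ring, and suppose that the set $\cG$
of subspaces $X\cong V/X$ is non-empty. Distinct elements of $\cG$ are
\emph{adjacent} if they have a common hyperplane. Two elements are
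\emph{opposite} if they are complementary. The set $\cG$ is closed under taking
complements and under exchanging one basis vector. In particular (B1) holds.

Ad (B2): If $\dim W/(W\cap P)\ge2$, take a complement $X$ of $P$ with
$\dim(X\cap W)\geq2$. If $\dim P/(W\cap P)\ge2$, take one with
$\codim(X+W)\ge2$. Either defect shrinks by at most one on passing to a
neighbour. In the remaining case one of $P,W$ is a hyperplane of the other, and
any complement $X$ of $P$ will do. Indeed, the index
$\dim(X\cap W)-\codim(X+W)$ drops by one whenever an argument is replaced by a
hyperplane of it. So it equals $\pm1$ here, and is unchanged on passing to a
neighbour.

Ad (A3): Choose $u\in X\setminus Z$ and $v\in Y\setminus Z$. As $X,Y$ are not
adjacent, $X\cap Z\ne Y\cap Z$ and $X+Z\neq Y+Z$. Take
$W=(X\cap Y\cap Z)\oplus\spn(u,v)$.

Ad (B4): Choose $v\in B\setminus P$ and a hyperplane $S$ of $X$ which misses the
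$X$-component of $v$ in $V=P\oplus X$. Take $Y=S\oplus\spn(v)$.

Ad (A5): As in \cite{BH}, take a third subspace $P$ strictly between $A\cap B$
and $A+B$. A complement $X$ of $P$ meets $A+B$ in a one-dimensional subspace not
contained in $A\cap B$. If it is not contained in $A$, say, then $V=A\oplus X$.

This recovers \cite[Theorem~3.2]{BH}, whose original proof has nine steps.

\subsection{Examples with one condition dropped}

We finish by showing that Theorem~\ref{thm:main} becomes false if any one of
(A2)--(A5) is omitted. In each example the other four conditions hold.

\begin{example}[(A2) and (A5)]
Delete an edge $st$ from $K_{3,3}$. The resulting graph has diameter $3$, and
$s,t$ is its only opposite pair. So (A4) is vacuous, and (A5) holds with any
$p\notin\{a,b,s,t\}$. Condition (A3) is seen by inspection. Interchanging $s$
and $t$ preserves opposition but not adjacency, so (A2) is needed. For (A5), the
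same interchange in the cube is \cite[Example~3.8]{HH}.
\end{example}

\begin{example}[(A4)]
We use standard facts on quadrics; see \cite[Section~9.4]{BCN}. Let $H$ be a
non-degenerate hyperplane of the hyperbolic quadratic space $\mathbb F_3^8$. Let
$\Gamma$ consist of one family of totally singular $4$-spaces, and $\Gamma'$ of
the totally singular $3$-spaces of $H$. In both graphs adjacency means meeting
in dimension $2$, and opposition means meeting in $0$. The diameters are $2$ and
$3$. Members of the family meet in even dimension, so the bijection
$X\mapsto X\cap H$ preserves opposition in both directions.

Both graphs are distance-regular, which gives (A2). Each edge lies on a line of
four points, of which none or three are opposite to a given point; this gives
(A5). The common neighbours of two points at distance $2$ form a non-degenerate
polar space in $\Gamma$ (by triality) and a coclique of size four in $\Gamma'$.
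This gives (A3).
\end{example}

\begin{example}[(A3)]
We use a free construction. Each stage is a finite metric space with distances
in $\{0,1,2,3\}$, in which some points have two distinct older points as
\emph{parents}. A set is \emph{closed} if it contains every point whose parents
both belong to it. Write $\langle M\rangle$ for the closure of $M$, and $B_k(z)$
for the ball of radius $k$. Starting from one point, we maintain three
properties:
\begin{enumerate}
\item[(i)] all balls are closed;
\item[(ii)] $\langle u,y\rangle\subseteq B_1(u)\cup\{y\}$ for all $u,y$;
\item[(iii)] $\langle B_1(z)\cup\{x\}\rangle\subseteq B_2(z)\cup\{x\}$ whenever
$d(z,x)=3$.
\end{enumerate}

\emph{First operation.} Given $z$ and a closed set $D\supseteq B_1(z)$, add a
parentless point $w$ with $B_1(w)=\{w,z\}$ and $B_2(w)=D\cup\{w\}$. This does
not affect closures. The only new assertion to check is (iii) with centre $w$,
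and it follows from (ii).

\emph{Second operation.} Let $a$ be older than $b$. If $d(a,b)=1$, put
$C=B_1(b)$. If $d(a,b)=2$, let $C$ be the closure of
$\{a,b\}\cup(B_1(a)\cap B_1(b))$. Add a point $p$ with parents $a,b$, at
distance $1$ from the points of $C$ and $2$ from all others. By (i), $C$ has
diameter at most $2$, so this is a metric. Properties (i) and (iii) persist,
since $p$ lies in every ball of radius $2$ and in every ball containing $a$ and
$b$. For (ii) we must show that $a,b\in\langle u,y\rangle$ implies $u\in C$.
This is clear if $u\in\{a,b\}$ or $a,b\in B_1(u)$. Otherwise $y\in\{a,b\}$ by
(ii). The other parent then lies in $\langle u,y\rangle\setminus\{u,y\}$, so it
is younger than $y$, and by (ii) it has distance $1$ from both $u$ and $y$.
Hence $y=a$ and $u\in B_1(b)=C$.

Iterate so that every point $z$ is eventually treated with $D=B_1(z)$, every
ordered pair $z,x$ at distance $3$ with $D=\langle B_1(z)\cup\{x\}\rangle$, and
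every pair at distance $1$ or $2$ with the second operation. The union is the
metric space of a graph $\Gamma$ of diameter $3$. The first choice of $D$
prolongs geodesics and yields (A2). The second yields (A4), by (iii). By (i),
any $a,b$ at distance $1$ \emph{or} $2$ admit a third point $p$ with
$O(p)\subseteq O(a)\cup O(b)$.

Obtain $\Gamma'$ from $\Gamma$ by also joining the points at distance $2$. It
has diameter $2$ and the same opposite pairs, and it inherits (A2), (A4), and
(A5) from what was just shown. The identity $\Gamma\to\Gamma'$ is not an
isomorphism.
\end{example}

\end{document}
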